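\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}
\newtheorem{exam}[theo]{Example}
\numberwithin{equation}{section}
\def\qed{\hfill \rule{4pt}{7pt}}

\begin{document}

\title{Double Counting Labelled Trees with Given Indegree Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Let every edge of a tree on
$[n]:=\{1,2,\ldots,n\}$ point to its larger end. Grouping the edges by
the vertex they point to gives a partition of $\{2,\ldots,n\}$. Du and
Yin showed that each partition with $k$ blocks arises from exactly
$(n-1)!/(n-k)!$ trees, which settled a conjecture of Cotterill on
indegree sequences. We prove their theorem by a single double count
that assumes no earlier result. The tree is built one edge at a time,
as in Pitman's proof of Cayley's formula, and the vertices receive
their labels only as they are attached.

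\section{Introduction}

Let $T$ be a tree with vertex set $[n]:=\{1,2,\ldots,n\}$, and orient
each edge towards its larger end, which we call its \emph{head}. The
nonzero indegrees of $T$ form a partition
$\lambda=\langle 1^{m_1}2^{m_2}\cdots\rangle$ of $n-1$, where $m_i$
vertices have indegree $i$. In his work on secant planes of projective
curves, Cotterill \cite{Cotterill} conjectured that the number of trees
giving a prescribed $\lambda$ with $k$ parts is
\begin{equation}\label{cotterill}
a_\lambda=\frac{(n-1)!}{(n-k)!}\cdot
\frac{(n-1)!}{1!^{m_1}m_1!\,2!^{m_2}m_2!\cdots}.
\end{equation}

The second factor is the number of partitions of
$[2,n]:=\{2,\ldots,n\}$ whose block sizes are the parts of $\lambda$.
Stanley (see \cite{DY}) proposed the following way to attach such a
partition to $T$. Root $T$ at $1$. For $r\in[2,n]$, let $p(r)$ be the
parent of $r$, and let $\bar r$ be the edge joining $r$ to $p(r)$. The
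head of this edge is
\[
h(r)=\max\{r,p(r)\}.
\]
Let $\phi(T)$ be the partition of $[2,n]$ in which $r$ and $s$ share a
block exactly when $h(r)=h(s)$. An example is given in
Figure~\ref{fig}.

\begin{figure}[ht]
\begin{center}
\setlength{\unitlength}{10pt}
\thicklines
\begin{picture}(20,7)
\multiput(0,1.5)(5,0){5}{\circle*{0.3}}
\put(10,5.5){\circle*{0.3}}
\put(0,1.5){\line(1,0){20}}
\put(10,1.5){\line(0,1){4}}
\put(0,1.5){\vector(1,0){2.8}}
\put(10,1.5){\vector(-1,0){2.8}}
\put(15,1.5){\vector(-1,0){2.8}}
\put(15,1.5){\vector(1,0){2.8}}
\put(10,5.5){\vector(0,-1){2.3}}
\put(0,0.5){\makebox(0,0){1}}
\put(5,0.5){\makebox(0,0){6}}
\put(10,0.5){\makebox(0,0){5}}
\put(15,0.5){\makebox(0,0){2}}
\put(20,0.5){\makebox(0,0){3}}
\put(10,6.4){\makebox(0,0){4}}
\put(2.5,2.5){\makebox(0,0){$\bar 6$}}
\put(7.5,2.5){\makebox(0,0){$\bar 5$}}
\put(12.5,2.5){\makebox(0,0){$\bar 2$}}
\put(17.5,2.5){\makebox(0,0){$\bar 3$}}
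\put(10.7,4){\makebox(0,0){$\bar 4$}}
\end{picture}
\caption{A tree $T$ with $\lambda=\langle 1^12^2\rangle$ and
$\phi(T)=56/24/3$.}\label{fig}
\end{center}
\end{figure}

Write $\mathcal T_\pi$ for the set of trees with $\phi(T)=\pi$. Formula
(\ref{cotterill}) follows by summing the next theorem, the main result
of Du and Yin \cite{DY}, over all $\pi$ with block sizes $\lambda$.

\begin{theo}\label{main}
If $\pi$ is a partition of $[2,n]$ with $k$ blocks, then
\[
|\mathcal T_\pi|=\frac{(n-1)!}{(n-k)!}.
\]
\end{theo}

Du and Yin gave two proofs. The first uses an involution, defined by
cases, to show that $|\mathcal T_\pi|$ depends only on the block sizes,
and continues by induction. The second constructs a Pr\"ufer-like code
and then solves a linear system on the partition lattice. Shin and Zeng
\cite{SZ} proved (\ref{cotterill}) by composing a bijection between two
families of trees with another Pr\"ufer-like code.

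The shortest earlier route that we know to (\ref{cotterill}), and the
closest to ours, is that of Wagner \cite{Wagner}. It rests on the
formula
\begin{equation}\label{rw}
\sum_T\prod_{i=1}^n x_i^{\mathrm{indeg}_T(i)}
=x_n\prod_{i=2}^{n-1}(ix_i+x_{i+1}+\cdots+x_n),
\end{equation}
which can be obtained from a bijection between trees and functions
\cite{RW} or from the matrix-tree theorem \cite{MR}. Wagner expands the
product as a sum over functions $g$. He then counts the functions for
which $r\mapsto\max\{r,g(r)\}$ induces a given partition, taking the
blocks in decreasing order of their largest elements. Everything that
concerns trees is left to the proof of (\ref{rw}). Since (\ref{rw})
forgets the edge labels, a finer version of it is needed to reach
Theorem~\ref{main}.

We show that such a count can be made directly on trees, with no
generating function, determinant or coding of trees by functions. Two
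ideas are borrowed. Merging rooted trees one edge at a time is Pitman's
proof of Cayley's formula \cite{Pitman} (see also \cite{AZ}), and the
factors $n,n-1,\ldots,n-k+1$ arise block by block as they do for
Wagner's functions. What we add is to start with unlabelled points and
to assign the labels $n,n-1,\ldots$ in the order in which the points
stop being roots. The head of each edge is then known as soon as the
edge is drawn, and the choice of the tree to be attached remains free.

Section 2 contains the whole proof. Section 3 gives two remarks, on
forests and on a bijective version.

\section{A Double Counting Proof}

\noindent{\it Proof of Theorem \ref{main}.} If $2\le r<s$, then
$h(s)>r$, so $h(r)=h(s)$ is equivalent to $p(r)=h(s)$. Hence
$T\in\mathcal T_\pi$ if and only if every $r\in[2,n]$ satisfies the
following condition:
\begin{equation}\label{cond}
\text{for all } s>r,\qquad
p(r)=h(s)\iff r \text{ and } s \text{ share a block of } \pi.
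\end{equation}

Fix $n$ distinct points. A \emph{drawing} is a tree on $[n]$ together
with a bijection from $[n]$ to these points. The trees in
$\mathcal T_\pi$ have $n!\,|\mathcal T_\pi|$ drawings in all, and we
count these drawings in a second way.

Begin with the points unlabelled, each one a rooted tree by itself.
Perform the following step for $r=n,n-1,\ldots,2$. Before step $r$
there are $r$ trees, and their roots are exactly the unlabelled points.
\begin{enumerate}
\item[(a)] Choose a point $u$.
\item[(b)] Choose one of the $r-1$ trees not containing $u$. Give its
root the label $r$, and make that root a child of $u$.
\end{enumerate}
Finally give the remaining root the label $1$. The result is a drawing.
Every drawing comes from exactly one sequence of choices: at step $r$
we must take the point that is to be $p(r)$, and the tree rooted at the
point that is to be $r$. This is allowed because $p(r)$ is not a
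descendant of $r$.

The head of an edge is determined when the edge is added, since a point
that is still unlabelled will get a smaller label than all those used
so far. Thus, given the earlier steps, condition (\ref{cond}) for $r$
restricts only the choice of $u$. Suppose that the condition held at the
earlier steps, so that the edges already present are grouped by their
heads according to $\pi$. There are two cases.

\medskip
\noindent{\it Case 1:} $r$ is not the largest element of its block. Then
(\ref{cond}) says that $u$ is the common head of the earlier edges of
this block. There is one choice.

\medskip
\noindent{\it Case 2:} $r$ is the largest element of its block. If $j$
blocks contain an element larger than $r$, then the earlier edges have
exactly $j$ distinct heads, and (\ref{cond}) says that $u$ is none of
them. There are $n-j$ choices.

\medskip
Case 2 occurs once for each $j=0,1,\ldots,k-1$. So the choices in (a)
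contribute $n(n-1)\cdots(n-k+1)$, and those in (b) contribute $(n-1)!$.
Therefore
\[
n!\,|\mathcal T_\pi|=\frac{n!}{(n-k)!}\,(n-1)!,
\]
and dividing by $n!$ proves the theorem.\qed

\begin{exam}
For $n=6$ and $\pi=56/24/3$, as in Figure \ref{fig}, the choices are as
follows.
\[
\begin{array}{l|ccccc}
\text{step } r & 6 & 5 & 4 & 3 & 2\\ \hline
\text{condition on } u & \text{none} & =h(6) & \ne h(6)
 & \ne h(6),h(4) & =h(4)\\
\text{choices in (a)} & 6 & 1 & 5 & 4 & 1\\
\text{choices in (b)} & 5 & 4 & 3 & 2 & 1
\end{array}
\]
Hence $|\mathcal T_\pi|=(6\cdot5\cdot4)\cdot5!/6!=20$.
\end{exam}

\section{Remarks}

The definitions of $p$, $h$ and $\phi$ also make sense for a forest on
$[n]$ with roots $1,\ldots,q$, where $1\le q<n$. In that case $\phi$
gives a partition of $[q+1,n]$.

\begin{enumerate}
\item Let $\pi$ be a partition of $[q+1,n]$ with $k$ blocks. Stop the
construction after step $q+1$, and label the remaining roots
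$1,\ldots,q$ in any of $q!$ ways. The choices in (a) still contribute
$n!/(n-k)!$, and those in (b) now contribute $(n-1)!/(q-1)!$. So the
number of forests $F$ with $\phi(F)=\pi$ is
\[
\frac{q\,(n-1)!}{(n-k)!}.
\]
Summing over all $\pi$ with given block sizes recovers Wagner's
extension of (\ref{cotterill}) to forests \cite{Wagner}.

\item The division by $n!$ can be avoided by means of a variant of
Pitman's argument due to Guo and Guo \cite[Theorem 2.1]{GG}. Let $\pi$
be as in Theorem~\ref{main}, with $n\ge2$. For $1\le r<n$, let
$\mathcal G_r$ consist of the forests $F$ with roots $1,\ldots,r$ such
that $n$ lies in the tree of $1$ and $\phi(F)$ is the restriction of
$\pi$ to $[r+1,n]$. Then $\mathcal G_1=\mathcal T_\pi$ and
$|\mathcal G_{n-1}|=1$.

For $2\le r<n$, take a forest in $\mathcal G_{r-1}$, mark the parent of
$r$ and delete the edge $\bar r$. If $n$ now lies in the tree of $r$,
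exchange the labels $1$ and $r$. To undo this, exchange $1$ and $r$ if
the marked vertex lies in the tree of $r$, and then make $r$ a child of
the marked vertex. Roots are never heads, so the exchange changes no
head. We thus have a bijection from $\mathcal G_{r-1}$ to the forests in
$\mathcal G_r$ with a marked vertex $u$ permitted by Case 1 or Case 2,
whichever applies to $r$. Recording, in Case 2, the rank of $u$ among
the permitted vertices gives a bijection
\[
\mathcal T_\pi\longrightarrow
[n-1]\times[n-2]\times\cdots\times[n-k+1].
\]
Du and Yin \cite[Section 5]{DY} asked for a bijection of this kind, and
one was first found by Shin and Zeng \cite{SZ}.
\end{enumerate}

\end{document}
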